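\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Multiple polylogarithm values of weight three and prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime. Take positive integers $k_1,\dots,k_r$ and $p$-th roots of unity $\epsilon_1,\dots,\epsilon_r$ with $(k_r,\epsilon_r)\neq(1,1)$. The number
$$
\Li_{k_1,\dots,k_r}(\epsilon_1,\dots,\epsilon_r)
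=\sum_{0<m_1<\cdots<m_r}
\frac{\epsilon_1^{m_1}\cdots\epsilon_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}
$$
is a multiple polylogarithm value of level $p$, weight $k_1+\cdots+k_r$ and depth $r$. Write $\mathcal Z_w\subset\mathbf C$ for the $\Q$-span of the values of weight $w$. Using mixed Tate motives, Deligne and Goncharov \cite{DG} proved
\begin{equation}\label{eqn:DG}
\dim\mathcal Z_w\leq\Big(\frac{p+1}{2}\Big)^w .
\end{equation}
At the levels $2^n$ and $3^n$ the corresponding bound is attained by the motivic versions of these numbers (\cite{D}, \cite{H}). Goncharov \cite{G2} discovered that this fails at level $p$, already in weight two, where the bound can be lowered to $(p+1)(5p+7)/24$ (see \cite{Z}).

The regularized double shuffle relations, the regularized distribution relations and the relations of weight one, together with their multiples, are called the standard relations. (See \cite{R}, \cite{Z}, \cite{BY}.) After computing their rank for small primes, Zhao \cite{Z} proposed a formula in weight three.

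\begin{conjecture}[Zhao]\label{conj}
For every prime $p\geq5$,
$$
\dim\mathcal Z_3\leq\frac{p^3+4p^2+5p+14}{12},
$$
with equality if all linear relations follow from the standard relations.
\end{conjecture}

Let $\mathcal F=\oplus_w\mathcal F_w$ be the algebra of formal values of level $p$, subject only to the standard relations. Let $\mathcal H=\oplus_w\mathcal H_w$ be the algebra of motivic values. There are surjections
$$
\mathcal F_w\longrightarrow\mathcal H_w\longrightarrow\mathcal Z_w .
$$
We prove the conjecture, and we show that no further relation of motivic origin can improve the bound.

\begin{theorem}[Main Theorem]
For every prime $p\geq 5$,
$$
\dim\mathcal F_3=\dim\mathcal H_3=\frac{p^3+4p^2+5p+14}{12}.
$$
In particular Conjecture \ref{conj} holds, and every motivic relation of weight three and level $p$ follows from the standard relations.
\end{theorem}

Thus the bound (\ref{eqn:DG}) exceeds the motivic dimension in weight three by exactly $(p^3+p^2-p-25)/24$. We do not prove that $\mathcal H_3\to\mathcal Z_3$ is injective. That is a case of Grothendieck's period conjecture.

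The closest earlier work is Goncharov's theory of dihedral Lie algebras and modular complexes \cite{G1}, \cite{G2}. It gives in particular the dimensions at level one in depths two and three, and results at level $p$ when the weight equals the depth. We use three of his ideas: to read the linearized double shuffle equations in terms of $GL_r(\Z)$, to compare them with the Voronoi decomposition, and to deduce generation in depth one from the vanishing of a first cohomology group. We give direct proofs of the forms in which we need them.

The proof goes as follows. The algebras $\mathcal H$ and $\mathcal F$ are governed by graded Lie algebras $\mathfrak g\subset\mathfrak d$. The leading term of an element of $\mathfrak d$ for the depth filtration satisfies linear equations. In weights at most three we describe their solutions by finite groups and count them, which bounds $\mathfrak d$ from above. The theory of mixed Tate motives supplies the elements of $\mathfrak g$ of depth one. We show that their brackets give all the solutions, so the upper bound for $\mathfrak d$ is also a lower bound for $\mathfrak g$.

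Section \ref{sec:lie} introduces the two Lie algebras and states the results about them that we quote. Section \ref{sec:two} treats depth two, and Section \ref{sec:three} treats depth three. The dimensions are added up in Section \ref{sec:main}.

\section{Lie algebras associated to multiple polylogarithm values}
\label{sec:lie}

\subsection{The Ihara bracket}

Put $\F=\Z/p\Z$ and $\zeta=e^{2\pi i/p}$. Let $\mathfrak f$ be the free Lie algebra over $\Q$ on $x$ and $y_a$ ($a\in\F$). It is bigraded by the weight, which is the number of letters, and the depth, which is the number of letters $y_a$. For $\psi\in\mathfrak f$ and $b\in\F$, let $\psi^{(b)}$ be the image of $\psi$ under $x\mapsto x$, $y_a\mapsto y_{a+b}$. Let $\partial_\psi$ be the derivation given by
$$
\partial_\psi(x)=0,\qquad\partial_\psi(y_b)=[y_b,\psi^{(b)}].
$$
The Ihara bracket
\begin{equation}\label{eqn:ihara}
\{\psi,\varphi\}=\partial_\psi\varphi-\partial_\varphi\psi+[\psi,\varphi]
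\end{equation}
is a Lie bracket compatible with both gradings. Since $\partial_{y_0}=0$, we have
\begin{equation}\label{eqn:central}
\{y_0,\varphi\}=0\qquad\text{for all }\varphi .
\end{equation}

Let $W_{w,r}$ be the space of maps from $\F^r$ to the homogeneous polynomials of degree $w-r$ in $\Q[s_1,\dots,s_r]$. The part of $\mathfrak f$ of positive depth is free on the elements $\ad(x)^my_a$. Hence an element of weight $w$ and depth $r\geq1$ can be written uniquely as
$$
\sum_{a\in\F^r}F(a_1,\dots,a_r;s_1,\dots,s_r)\,y_{a_1}\cdots y_{a_r},
\qquad F\in W_{w,r},
$$
where $s_i$ acts as $\ad(x)$ on the $i$-th factor. We identify the element with $F$.

In depth one we define
\begin{align*}
E_w&=\{f\in W_{w,1}\mid f(-a;-s)=f(a;s)\},\\
V_1&=\{f\in E_1\mid f(0)=0\},\\
V_w&=\{f\in E_w\mid f(0;s)=\textstyle\sum_{a\in\F}f(a;ps)\}\qquad(w\geq2).
\end{align*}
Then
\begin{equation}\label{eqn:depth one}
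\dim V_w=\frac{p-1}{2},\qquad E_1=V_1\oplus\Q y_0,\qquad E_2=V_2 .
\end{equation}

For a subspace $\mathfrak h\subset\mathfrak f$ graded by the weight, let $\gr_{w,r}\mathfrak h\subset W_{w,r}$ be the space of depth $r$ components of those elements of $\mathfrak h_w$ whose components of smaller depth vanish. If $\mathfrak h$ is closed under the Ihara bracket, then so is $\oplus_{w,r}\gr_{w,r}\mathfrak h$.

\subsection{Review of results on standard relations and motives}
\label{subsec:review}

We use the following known results. The graded dual of an enveloping algebra is denoted by $U(\ )^\vee$, and $\tau$ is a variable of weight one.

(1) {\bf Standard relations.} (See \cite{R}, \S3.) There is a weight graded Lie subalgebra $\mathfrak d$ of $(\mathfrak f,\{\ ,\ \})$, denoted there by $\mathfrak{dmrd}_0$, with no component of depth zero, such that
$$
\mathcal F\simeq\Q[\tau]\otimes U(\mathfrak d)^\vee
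$$
as graded algebras. The depth one component of an element of $\mathfrak d_w$ lies in $V_w$. Let the word $y_{a_1}x^{k_1-1}\cdots y_{a_r}x^{k_r-1}$ correspond to the symbol
\begin{equation}\label{eqn:word}
(-1)^r\Li_{k_1,\dots,k_r}(\zeta^{a_2-a_1},\dots,\zeta^{a_{r+1}-a_r}),
\qquad a_{r+1}=0 .
\end{equation}
If $\psi\in\mathfrak d$ has no component of depth one, then its coefficients define a linear form on these symbols, convergent or not, that kills the series shuffle product of any two of them.

(2) {\bf Motivic values.} (See \cite{DG}, \S5, and \cite{Gl}, \S2.) The unipotent Galois group of mixed Tate motives over $\Z[\zeta,1/p]$ acts on the de Rham paths from $0$ to $1$ in $\mathbf G_m-\mu_p$. The image of its Lie algebra is a weight graded Lie subalgebra $\mathfrak g$ of $(\mathfrak f,\{\ ,\ \})$, and
$$
\mathcal H\simeq\Q[\tau]\otimes U(\mathfrak g)^\vee .
$$
The motivic values satisfy the standard relations (see \cite{G3}), so $\mathfrak g\subset\mathfrak d$.

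(3) {\bf Cyclotomic elements.} (See \cite{DG}, Th\'eor\`eme 6.8.) For all $w\geq1$ we have $\gr_{w,1}\mathfrak g=V_w$.

\subsection{The linearized equations}

We call a function $\Phi(z_1,\dots,z_r)$ alternal if, for each $0<i<r$, its sum over all shuffles of $(z_1,\dots,z_i)$ with $(z_{i+1},\dots,z_r)$ is zero.

\begin{definition}
For $r\geq2$, let $D_{w,r}$ be the space of all $F\in W_{w,r}$ such that
\begin{enumerate}
\item $F$ is alternal as a function of the pairs $(a_i,s_i)$, and
\item $F$ is alternal as a function of the pairs $(a_i-a_{i+1},\,s_1+\cdots+s_i)$, where $a_{r+1}=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:linearize}
For $r\geq2$ we have $\gr_{w,r}\mathfrak d\subset D_{w,r}$.
\end{lemma}

\begin{proof}
Let $F$ be the leading component of $\psi\in\mathfrak d_w$. The first condition holds because $F$ is a Lie polynomial in the elements $\ad(x)^my_a$. The coefficient of $y_{a_1}x^{k_1-1}\cdots y_{a_r}x^{k_r-1}$ in $\psi$ is the coefficient of $\prod_it_i^{k_i-1}$ in $F(a;s)$, where $t_i=-(s_1+\cdots+s_i)$. A series shuffle product of total depth $r$ is the sum of the shuffles of the pairs (index, argument), plus terms of smaller depth. The latter are killed by $\psi$. By (\ref{eqn:word}) this gives the second condition.
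\end{proof}

In weights at most three we therefore have to study $D_{2,2}$, $D_{3,2}$ and $D_{3,3}$.

\section{Solutions of depth two}
\label{sec:two}

\subsection{Computation of the dimension}

Let $GL_2(\Z)$ act on pairs of column vectors by $\gamma(a;s)=(\gamma a;{}^t\gamma^{-1}s)$. Put
$$
\alpha=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
These matrices generate $GL_2(\Z)$. The product $\alpha\beta$ has order six, so $\alpha$ and $\beta$ generate a dihedral group $H$ of order $12$, which contains $-1$. The two conditions defining $D_{w,2}$ read $F\circ\alpha=-F$ and $F\circ\beta=-F$. Thus $D_{w,2}$ is the image of the projector
$$
\pi(F)=\frac1{12}\sum_{\gamma\in H}\det(\gamma)\,F\circ\gamma .
$$

\begin{proposition}\label{prop:dim two}
We have
$$
\dim D_{2,2}=\frac{(p-1)(p-5)}{12},\qquad\dim D_{3,2}=\frac{p^2-1}{6}.
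$$
\end{proposition}

\begin{proof}
We compute the trace of $\pi$. Each of the six reflections in $H$ fixes $p$ points of $\F^2$. For each of the five rotations $\gamma\neq1$ we have $\det(1-\gamma)\in\{1,3,4\}$, so $\gamma$ fixes only the origin. Hence the trace of $\pi$ on $W_{2,2}$ is $(p^2+5-6p)/12$.

On $W_{3,2}$ the number of fixed points must be multiplied by the trace of $\gamma$ on linear forms. This trace is $2$ for the identity and $0$ for a reflection, and its sum over the five other rotations is $-2$. We obtain $(2p^2-2)/12$.
\end{proof}

\subsection{Generators}

\begin{proposition}\label{prop:gen two}
We have $D_{2,2}=\{E_1,E_1\}$ and $D_{3,2}=\{E_1,E_2\}$, where the right hand sides denote linear spans.
\end{proposition}

\begin{proof}
Let $w=2$ or $3$. For $f\in E_1$ and $g\in E_{w-1}$, put
$$
P=[f,g]=f(a_1;s_1)g(a_2;s_2)-g(a_1;s_1)f(a_2;s_2).
$$
These functions span
$$
M=\{P\in W_{w,2}\mid P\circ\alpha=-P,\ P\circ\varepsilon=P\}.
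$$
By the definition of $\partial_f$,
$$
\partial_fg=g(a_1;s_1+s_2)f(a_2-a_1;s_2)-g(a_2;s_1+s_2)f(a_1-a_2;s_1).
$$
Since $f$ and $g$ are even, it follows that
$$
\{f,g\}=P-P\circ\beta+P\circ\beta\alpha=3\pi(P).
$$
The last equality holds because $1,\beta,\beta\alpha$ represent the cosets $\langle\alpha,-1\rangle\backslash H$. So we must show that $\pi(M)=\pi(W_{w,2})$.

Let $\lambda$ be a linear form on $W_{w,2}$ with $\lambda\circ\pi=\lambda$ and $\lambda(M)=0$. We show that $\lambda=0$. The identity
\begin{equation}\label{eqn:eigen}
\lambda(F\circ\gamma)=\det(\gamma)\lambda(F)\qquad(F\in W_{w,2})
\end{equation}
holds for $\gamma\in H$. Let $K=\langle\alpha,\varepsilon\rangle$, a group of order eight, and let $\chi$ be its character with $\chi(\alpha)=-1$ and $\chi(\varepsilon)=1$. On the subgroup $\langle\alpha,-1\rangle$ of index two, $\chi$ agrees with $\det$. For any $F$, the function $\sum_{\gamma\in K}\chi(\gamma)F\circ\gamma$ lies in $M$. Applying $\lambda$ gives
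$$
4\lambda(F)+4\lambda(F\circ\varepsilon)=0 .
$$
Hence (\ref{eqn:eigen}) holds for $\varepsilon$, and therefore for all of $GL_2(\Z)$.

Suppose that $w=2$. Every point of $\F^2$ is fixed by a conjugate of $\varepsilon$, so $\lambda$ kills its characteristic function. Suppose that $w=3$. The principal congruence subgroup of level $p$ in $SL_2(\Z)$ acts on $W_{3,2}$ as on a sum of copies of $\Q^2$, and so it fixes no nonzero linear form. In both cases $\lambda=0$.
\end{proof}

We extend $g\in W_{2,2}$ to a translation invariant function of three points, $g(a_1,a_2,a_3)=g(a_1-a_3,a_2-a_3)$. Then $\alpha$ and $-\beta$ act as the transpositions $(12)$ and $(13)$. So $D_{2,2}$ is the space of translation invariant functions on $\F^3$ that are alternating and invariant under $a\mapsto-a$.

\section{Solutions of depth three}
\label{sec:three}

\subsection{Functions of quadrilaterals}

Let $X$ be the set of quadruples $(a_1,a_2,a_3,a_4)\in\F^4$ modulo translation. Taking $a_4=0$, we identify $W=W_{3,3}$ with the space of $\Q$-valued functions on $X$. It carries the positive definite form $\langle F,G\rangle=\sum_{a\in X}F(a)G(a)$.

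We regard a point of $X$ as a quadrilateral with vertices $a_i$ and sides $b_i=a_i-a_{i+1}$, where $i\in\Z/4\Z$. It is determined by its sides, which are subject only to $\sum b_i=0$. Three groups act on $X$:
\begin{enumerate}
\item the group $A$ generated by $-1$ and the permutations of the vertices;
\item the group $B$ generated by $-1$ and the permutations of the sides;
\item the group $C$ generated by $-1$ and the dihedral permutations of the vertices.
\end{enumerate}
The group $C$ is also generated by $-1$ and the dihedral permutations of the sides. It has index three in both $A$ and $B$.

\begin{proposition}\label{prop:quad}
The space $D_{3,3}$ is the orthogonal complement of $W^A+W^B$ in $W^C$.
\end{proposition}

\begin{proof}
A function of three variables is alternal if and only if
\begin{equation}\label{eqn:alternal}
\Phi(z_1,z_2,z_3)+\Phi(z_2,z_1,z_3)+\Phi(z_2,z_3,z_1)=0 .
\end{equation}
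The space $D_{3,3}$ is defined by this equation in the variables $a_1,a_2,a_3$ and in the variables $b_1,b_2,b_3$. The three terms represent the three ways of arranging four objects on an unoriented circle. So for $F\in W^C$ the two equations say that the averages of $F$ over $A$ and over $B$ vanish. It remains to prove $D_{3,3}\subset W^C$.

Let $F\in D_{3,3}$. The equations commute with $-1$, so we may assume that $F(-a)=\eta F(a)$ with $\eta=\pm1$. Exchanging $z_1$ and $z_3$ in (\ref{eqn:alternal}) shows that $\Phi(z_1,z_2,z_3)=\Phi(z_3,z_2,z_1)$. Applied to the vertices and to the sides, this gives
$$
F(a_3,a_2,a_1,a_4)=F(a),\qquad F(a_4,a_3,a_2,a_1)=\eta F(a).
$$
Hence $F(a)$ depends only on the unordered pairs $\{a_1,a_3\}$ and $\{a_2,a_4\}$, and it is multiplied by $\eta$ when the two pairs are exchanged. Write $F(a)=(13|24)$. Equation (\ref{eqn:alternal}) for the vertices, and the same equation with $a_3$ and $a_4$ exchanged, are
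\begin{align*}
(13|24)+(23|14)+(12|34)&=0,\\
(14|23)+(24|13)+(12|34)&=0 .
\end{align*}
If $\eta=-1$, their sum gives $(12|34)=0$ for all $a$, so $F=0$. If $\eta=1$, then $F\in W^C$.
\end{proof}

\subsection{The Voronoi decomposition}
\label{subsec:voronoi}

By a tetrahedron we mean a set $T=\{q_1,\dots,q_4\}\subset\Z^3$ whose differences generate $\Z^3$, taken up to translation and sign. The six tensors $(q_i-q_j)\otimes(q_i-q_j)$ span a simplicial cone in $\operatorname{Sym}^2\mathbf R^3$. Its faces correspond to sets of edges of $T$.

We use Voronoi's theorem in rank three (\cite{V}; see also \cite{S}). It says that these cones give a locally finite face-to-face decomposition of the open cone of positive definite tensors. The relative interior of a face lies in the open cone exactly when the corresponding edges span $\Q^3$. This is the case for every set of at least four edges.

Let $Y$ be the $2$-skeleton of the dual cell complex. Its vertices are the tetrahedra, and its edges and $2$-cells correspond to the faces of codimension one and two. Since the open cone is convex, $Y$ is connected and simply connected.

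A face of codimension one is obtained by omitting an edge $e$ of $T$. Let $Q(T,e)$ be the quadrilateral with the vertices of $T$ that has $e$ as a diagonal. It is well defined up to dihedral permutations, translation and sign.

\begin{lemma}\label{lem:voronoi}
\begin{enumerate}
\item If $(T,e)$ and $(T',e')$ define the same face, then $Q(T,e)$ and $Q(T',e')$ have the same sides, up to order and a common sign.
\item Consider a face of codimension two given by the sides of a quadrilateral. Each tetrahedron around it has the same quadrilateral attached to both of its facets containing this face. Every reordering of the sides occurs among these quadrilaterals.
\item Any other face of codimension two is given by a triangle $q_1q_2q_3$ and one more edge $\pm v$. The tetrahedra around it are
$$
T_{i,\epsilon}=\{q_1,q_2,q_3,q_i+\epsilon v\}\qquad(i\in\Z/3\Z,\ \epsilon=\pm1).
$$
The tetrahedra $T_{i,\epsilon}$ and $T_{i+2,-\epsilon}$ are adjacent, and the quadrilaterals attached to their common facet are
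$$
(q_i,q_{i+1},q_{i+2},q_i+\epsilon v)\quad\text{and}\quad
(q_{i+2},q_{i+1},q_i,q_{i+2}-\epsilon v).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The five edges of the face are the four sides and one diagonal. The diagonal is the only one that lies in two linearly dependent triples, so the face determines each side up to sign. The sides satisfy a unique linear relation, which fixes their signs up to a common one.

(2) The two facets omit the two diagonals of one quadrilateral. Any reordering of the sides is a quadrilateral whose vertices form a tetrahedron, and the cone of this tetrahedron contains the given face.

(3) If the two omitted edges are not disjoint, the remaining edges form a triangle with one edge attached. Omit from $T_{i,\epsilon}$ and from $T_{i+2,-\epsilon}$ the edge joining the fourth vertex to $q_{i+1}$. In both cases there remain the triangle, $\pm v$ and $\pm(\epsilon v+q_i-q_{i+2})$. So the two cones share this facet, and the quadrilaterals are as stated. The six tetrahedra have distinct sets of edges, and $(i,\epsilon)\mapsto(i+2,-\epsilon)$ permutes them cyclically. Hence they form the whole cycle around the face.
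\end{proof}

A homomorphism $\xi:\Z^3\to\F$ sends an ordered tetrahedron to a point of $X$. The ordered tetrahedra, taken up to translation only, form a torsor under $GL_3(\Z)$. The group $GL_3(\Z)$ is transitive on the nonzero homomorphisms. Hence, for a fixed $\xi\neq0$, we obtain every point of $X-\{0\}$ in this way. Two ordered tetrahedra have the same image exactly when they differ by an element of
$$
\Gamma=\{\gamma\in GL_3(\Z)\mid\xi\circ\gamma=\xi\}.
$$
We fix such a $\xi$ for the rest of this section.

\subsection{Computation of the dimension}

\begin{proposition}\label{prop:dim three}
We have $\displaystyle\dim D_{3,3}=\frac{(p-3)(p^2-25)}{48}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:quad},
$$
\dim D_{3,3}=\dim W^C-\dim W^A-\dim W^B+\dim(W^A\cap W^B).
$$
A function in $W^A\cap W^B$ pulls back under $\xi$ to a function on tetrahedra. By Lemma \ref{lem:voronoi}.1 it takes the same value on adjacent tetrahedra. Since $Y$ is connected, it is constant on $X-\{0\}$. Thus $\dim(W^A\cap W^B)=2$.

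The other dimensions are numbers of orbits. For both $A$ and $B$, the space $X$ is the standard three-dimensional representation of the symmetric group $S_4$ over $\F$. The eigenspaces of a permutation are as follows.

\begin{center}
\vskip 0.1in
\begin{tabular}{l|ccccc}
cycle type & $1^4$ & $2\,1^2$ & $2^2$ & $3\,1$ & $4$\\ \hline
number in $S_4$ & 1 & 6 & 3 & 8 & 6\\
number in the dihedral group & 1 & 2 & 3 & 0 & 2\\
dimension for the eigenvalue $1$ & 3 & 2 & 1 & 1 & 0\\
dimension for the eigenvalue $-1$ & 0 & 1 & 2 & 0 & 1
\end{tabular}
\vskip 0.1in
\end{center}

\noindent
Averaging the numbers of fixed points, we get
$$
\dim W^A=\dim W^B=\frac{p^3+9p^2+23p+15}{48},\qquad
\dim W^C=\frac{p^3+5p^2+7p+3}{16}.
$$
Therefore $\dim D_{3,3}=(p^3-3p^2-25p+75)/48$.
\end{proof}

\subsection{Generators}

\begin{proposition}\label{prop:gen three}
The linear span $\{E_1,D_{2,2}\}$ contains $D_{3,3}$.
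\end{proposition}

\begin{proof}
Let $f\in E_1$ and $g\in D_{2,2}$. For $i\in\Z/4\Z$, define functions on $X$ by
$$
f_i=f(a_i-a_{i+1}),\qquad g_i=g(a_{i+1},a_{i+2},a_{i+3}).
$$
Since $f$ is even and $g$ is alternating, the three terms of (\ref{eqn:ihara}) are
\begin{align*}
\partial_fg&=f_1(g_2-g_1)+f_2(g_3-g_2),\\
\partial_gf&=(f_4-f_3)g_4,\\
[f,g]&=f_4g_1-f_3g_3 .
\end{align*}
Hence
$$
\{f,g\}=\sum_{i\in\Z/4\Z}f_i\,(g_{i+1}-g_i),
$$
which lies in $W^C$. Let $\lambda\in W^C$ be orthogonal to all these brackets. By Proposition \ref{prop:quad} it suffices to prove that $\lambda\in W^A+W^B$.

(1) {\bf A relation with twelve terms.} By the dihedral symmetry of $\lambda$, the eight terms of $\{f,g\}$ have the same pairing with $\lambda$. Thus
$$
0=\langle\lambda,\{f,g\}\rangle
=-8\sum_{a\in X}\lambda(a_1,a_2,a_3,a_4)\,g(a_1,a_2,a_3)\,f(a_4-a_1).
$$
Consider the function
$$
\Lambda(a_1,a_2,a_3;c)=\sum_{\sigma\in S_3}\sum_{\epsilon=\pm1}\sgn(\sigma)\,
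\lambda(a_{\sigma(1)},a_{\sigma(2)},a_{\sigma(3)},a_{\sigma(1)}+\epsilon c).
$$
It is even in $c$. As a function of $(a_1,a_2,a_3)$ it is translation invariant, alternating and even. So it lies in $D_{2,2}\otimes E_1$. By the preceding equality it is also orthogonal to this space. Therefore
\begin{equation}\label{eqn:twelve}
\Lambda=0 .
\end{equation}

(2) {\bf A cocycle on $Y$.} For an oriented edge of $Y$ from $T$ to $T'$, with common face defined by $(T,e)$ and $(T',e')$, put
$$
\omega(T,T')=\lambda(\xi Q(T,e))-\lambda(\xi Q(T',e')).
$$
This is well defined because $\lambda\in W^C$. It is a $\Gamma$-invariant $1$-cochain. Around a $2$-cell as in Lemma \ref{lem:voronoi}.2, the two contributions of each tetrahedron cancel. Around a $2$-cell as in Lemma \ref{lem:voronoi}.3, the sum of the values of $\omega$ is $\Lambda(\xi q_1,\xi q_2,\xi q_3;\xi v)$, which vanishes by (\ref{eqn:twelve}). So $\omega$ is a cocycle.

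(3) {\bf An invariant primitive.} Since $Y$ is simply connected, there is a $\Q$-valued function $h$ on tetrahedra with
$$
\omega(T,T')=h(T)-h(T').
$$
For $\gamma\in\Gamma$, the difference $h(\gamma T)-h(T)$ does not depend on $T$, and it defines a homomorphism $\Gamma\to\Q$. Every subgroup of finite index in $GL_3(\Z)$ has finite abelianization \cite{K}, so this homomorphism is zero. Thus $h$ is $\Gamma$-invariant.

It follows that $h$ descends to an $A$-invariant function $\bar h$ on $X-\{0\}$. Put $\bar h(0)=0$. By the definition of $h$, the function $\lambda-\bar h$ takes the same value on $\xi Q(T,e)$ and on $\xi Q(T',e')$ for every edge of $Y$. Going around the $2$-cells of Lemma \ref{lem:voronoi}.2, we see that it is unchanged when the sides are reordered. Hence $\lambda-\bar h\in W^B$, and $\lambda\in W^A+W^B$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:main}

\begin{lemma}\label{lem:lie dimensions}
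For $w\leq3$ we have $\mathfrak g_w=\mathfrak d_w$. The dimensions $\ell_w$ of these spaces are
$$
\ell_1=\frac{p-1}{2},\qquad\ell_2=\frac{p^2-1}{12},\qquad
\ell_3=\frac{p^3+5p^2-p+43}{48}.
$$
\end{lemma}

\begin{proof}
By \S\ref{subsec:review} and Lemma \ref{lem:linearize},
$$
\gr_{w,1}\mathfrak g=\gr_{w,1}\mathfrak d=V_w,\qquad
\gr_{w,r}\mathfrak g\subset\gr_{w,r}\mathfrak d\subset D_{w,r}\quad(r\geq2).
$$
By (\ref{eqn:central}) and (\ref{eqn:depth one}), we may replace $E_1,E_2$ by $V_1,V_2$ in Propositions \ref{prop:gen two} and \ref{prop:gen three}. Since $\oplus_{w,r}\gr_{w,r}\mathfrak g$ is closed under the Ihara bracket, it contains $D_{2,2}$ and $D_{3,2}$, and then also $D_{3,3}$. So the inclusions above are equalities for $w\leq3$. Propositions \ref{prop:dim two} and \ref{prop:dim three} now give
\begin{align*}
\ell_2&=\frac{p-1}{2}+\frac{(p-1)(p-5)}{12},\\
\ell_3&=\frac{p-1}{2}+\frac{p^2-1}{6}+\frac{(p-3)(p^2-25)}{48},
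\end{align*}
which are the stated numbers.
\end{proof}

By \S\ref{subsec:review}, Lemma \ref{lem:lie dimensions} and the Poincar\'e--Birkhoff--Witt theorem, the Poincar\'e series of $\mathcal F$ and of $\mathcal H$ are both congruent modulo $t^4$ to
$$
(1-t)^{-\ell_1-1}(1-t^2)^{-\ell_2}(1-t^3)^{-\ell_3}.
$$
The coefficient of $t^3$ is
\begin{align*}
&\binom{\ell_1+3}{3}+(\ell_1+1)\ell_2+\ell_3\\
&\qquad=\frac{(p+1)(p+3)(p+5)}{48}+\frac{(p+1)(p^2-1)}{24}
+\frac{p^3+5p^2-p+43}{48}\\
&\qquad=\frac{p^3+4p^2+5p+14}{12}.
\end{align*}
This is the common dimension of $\mathcal F_3$ and $\mathcal H_3$, so the surjection $\mathcal F_3\to\mathcal H_3$ is an isomorphism. The space $\mathcal Z_3$ is a quotient of $\mathcal F_3$, and it equals $\mathcal F_3$ exactly when all its relations are standard. This proves the Main Theorem. \qed

\end{document}
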